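\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lev}{H}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\L{{\mathcal{L}}}

\begin{document}

\title[Towers of cyclic covers without resolution]{Low genus curves in towers of cyclic covers, without resolving singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia-Fritz and Urz\'ua proved that, on suitable towers of cyclic covers branched along integral curves of a symmetric differential, every rational or elliptic curve lies over an integral curve. We give a short, self-contained proof. It counts the zeros of the differential on the curve itself, and never resolves the singularities of the tower. The same count and the maximum principle give their theorem on entire curves. We also obtain their theorem on hyperbolic complete intersection surfaces of multidegree $(m_1,\ldots,m_n)$, in the larger range $n\geq4$, $\sum(m_i-1)\geq7$.
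\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our aim is to give a short proof of the main theorem of Garcia-Fritz and Urz\'ua \cite{GFU}, which locates the curves of geometric genus at most one on certain singular branched covers. That theorem extends a method of Vojta \cite{V00} and Garcia-Fritz \cite{GF15}, whose origin is in the work of Bogomolov \cite{B77}.

We also reprove its consequences for hyperbolicity. We work over $\C$. By an \emph{entire curve} we mean a nonconstant holomorphic map from $\C$, and a projective surface is \emph{hyperbolic} when it receives none. The arithmetic interest of these questions comes from the Bombieri--Lang conjecture, which predicts that a surface of general type over a number field has only finitely many rational points off its curves of genus at most one.

The idea can be seen on the generalized surfaces of cuboids of \cite{GFU}. These are singular covers of $\P^1\times\P^1$, obtained by taking $m$-th roots of products $P_i(x)Q_i(y)$. In Section \ref{s2} we show that for $m\geq3$ they contain no curve of genus at most one, by adding up the ramification of $x$ and of $y$ on the curve. This amounts to counting the zeros of $dx\,dy$, and the general proof is the same count for an arbitrary symmetric differential.

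Let $X$ be a smooth projective surface, $\L$ a line bundle, $r\geq1$ an integer, and $\omega\in H^0(X,\L\otimes S^r\Omega^1_X)$. An irreducible curve in $X$ is \emph{$\omega$-integral} if $\omega$ pulls back to zero on its normalization. Consider $\omega$-integral curves $D_{i,j}$, for $1\leq i\leq n$ and $1\leq j\leq s_i$, whose sum $D$ is a simple normal crossings divisor. Suppose that there are divisors $M_i$ and linear equivalences
\begin{equation}\label{rel}
\sum_{j}a_{i,j}D_{i,j}\sim m_iM_i,\qquad 0<a_{i,j}<m_i,\qquad \gcd(a_{i,j},m_i)=1 .
\end{equation}
Put
$$D_i=\sum_jD_{i,j},\qquad \Delta=\sum_{i=1}^n\frac1{m_i}D_i .$$
In Section \ref{s3} we prove the following.

\begin{theorem}[{\cite[Theorem 1.4]{GFU}}]\label{main}
The relations \eqref{rel} define a tower $X_n\to\cdots\to X_1\to X_0=X$ of normal projective surfaces with only cyclic quotient singularities, in which $X_i\to X_{i-1}$ is cyclic of degree $m_i$. Let $\pi\colon X_n\to X$ be the composition. Assume that
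\begin{itemize}
\item[(i)] $a_{i,j}+a_{i,j'}\not\equiv0\pmod{m_i}$ for all $i$ and all $j\neq j'$;
\item[(ii)] the $\Q$-divisor class $\Delta-\L$ is ample.
\end{itemize}
Then every irreducible curve in $X_n$ of geometric genus at most one is mapped by $\pi$ onto an $\omega$-integral curve.
\end{theorem}

In Section \ref{s4} we pass to entire curves. We say that $\omega=0$ has \emph{only algebraic solutions} if every nonconstant holomorphic map from a disc to $X$ which pulls $\omega$ back to zero has its image in an $\omega$-integral curve.

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{GFU}}]\label{entire}
Under the hypotheses of Theorem \ref{main}, every entire curve $f\colon\C\to X_n$ satisfies $(\pi\circ f)^*\omega=0$. If $\omega=0$ has only algebraic solutions, then $f(\C)$ lies over an $\omega$-integral curve. If moreover no curve of geometric genus at most one lies over an $\omega$-integral curve, then $X_n$ is hyperbolic.
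\end{theorem}

The last result turns out to need only functions of one variable.

\begin{theorem}\label{ci}
Let $n\geq4$ and $m_1,\ldots,m_n\geq2$ satisfy $\sum_i(m_i-1)\geq7$. Then $\P^{n+2}$ contains explicit families of smooth hyperbolic complete intersection surfaces of multidegree $(m_1,\ldots,m_n)$.
\end{theorem}

This contains the four cases of \cite[Theorem 1.6]{GFU}, in which $\sum(m_i-1)$ is at least $8$, $10$, $7$ and $7$ respectively. Our families are different from theirs. Seven quadrics in $\P^9$, and four arbitrary degrees $m_i\geq3$ in $\P^6$, are also covered. Both are in the list of remaining cases at the end of \cite{GFU}.

The proof of Theorem \ref{main} in \cite{GFU} takes place on the minimal resolution of $X_n$. It follows $\omega$ through the toric charts given by Hirzebruch--Jung continued fractions, and then compares divisors by means of discrepancies. Entire curves are treated there with a theorem of Vojta in Nevanlinna theory. None of these tools is used below.

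The work closest to our argument is a later paper of Garcia-Fritz \cite{GF22}. Our Lemma \ref{local} is essentially the first order case, on surfaces, of her vanishing estimate for Hasse--Schmidt differentials \cite[Section 4]{GF22}. We prove it directly in a few lines. She applies the estimate to Vojta's conjecture and to Campana curves, which meet every component of $D$ with high multiplicity. Multiplicities are also counted by Roulleau and Rousseau \cite[Section 3]{RR13}, for orbifold curves in cyclic covers of $\P^2$. A curve in $X_n$ need not satisfy such a condition, since its image can be transversal to one branch at a node of $D$. Our observation is that only the \emph{sum} of the two multiplicities at a node matters, and that (i) excludes the one bad pair $(1,1)$. This is Lemma \ref{key}, and it replaces the whole analysis of the singularities.

The proof of Theorem \ref{entire} is the Ahlfors--Schwarz argument \cite{A38,Dem97}, with the usual potential for a metric with cone singularities; see \cite{CDR20} for orbifold vanishing theorems of this kind. For Theorem \ref{ci} we smooth a singular hyperbolic surface, as is done in \cite{GFU}. The use of a cone over a hyperbolic curve is in the spirit of Shiffman and Zaidenberg \cite{SZ}. We do not treat the classical surface of cuboids, where (i) fails; for it see \cite{GFU,BTV}.

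\section{The generalized surfaces of cuboids}\label{s2}

This section is an illustration, and is not used in the proofs of the three theorems.

Let $n,m\geq3$. Take polynomials $P_1,\ldots,P_n,Q_1,\ldots,Q_n$ of degree $m$ such that $\prod P_i$ and $\prod Q_i$ have simple roots. Let $X_n$ be the normal cover of $\P^1\times\P^1$ given by $w_i^m=P_i(x)Q_i(y)$ for $1\leq i\leq n$. Here $D_i$ consists of the $2m$ fibres on which $P_i(x)Q_i(y)$ vanishes.

\begin{proposition}[{\cite[Section 2]{GFU}}]\label{cuboid}
Every curve in $X_n$ has geometric genus at least $2$.
\end{proposition}

\begin{proof}
Let $B$ be the normalization of the curve, and $g$ its genus. Suppose first that $x$ and $y$ are nonconstant on $B$, of degrees $d_x$ and $d_y$. If $B$ meets $D_i$ at $p$ with multiplicity $\mu>0$, then $m$ divides $\mu$. Also $\mu$ is the local degree at $p$ of $x$, or that of $y$, or their sum. So it contributes at least $\mu-2\geq\mu/m$ to the total ramification of $x$ and $y$. Summing over $p$ and $i$, the Riemann--Hurwitz formula gives
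$$4g-4+2(d_x+d_y)\geq n(d_x+d_y),$$
and so $g\geq2$. If instead $x$, say, is constant, then $B$ lies over a fibre which belongs to at most one $D_i$. Over the roots of the other $Q_i$, all local degrees of $y$ are multiples of $m$. Hence $2g-2\geq d_y\big((n-1)(m-1)-2\big)>0$.
\end{proof}

\section{Low genus curves in towers of cyclic covers}\label{s3}

This section contains the complete proof of Theorem \ref{main}. We write $B$ for a connected Riemann surface. If $h\colon B\to X$ is holomorphic, then $h^*\omega$ is a section of $h^*\L\otimes K_B^{\otimes r}$. The zero section has infinite order at every point.

\subsection{Local picture}

Every point of $X$ is the centre of an \emph{adapted chart}: a bidisc with coordinates $(u,v)$, over which $\L$ is trivial, and in which $D$ is empty, or $\{u=0\}$, or $\{uv=0\}$. In such a chart write
$$\omega=\sum_{k=0}^rb_k\,du^k\,dv^{r-k}.$$
If $\{u=0\}$ is $\omega$-integral, then $u$ divides $b_0$, while all the other terms contain $du$. The same holds for $v$ and $b_r$. Therefore each term of $\omega$ is a multiple of
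\begin{equation}\label{terms}
\begin{cases}
u\ \text{ or }\ du&\text{if }D=\{u=0\},\\
u\,dv,\ \ du\,dv\ \text{ or }\ v\,du&\text{if }D=\{uv=0\}.
\end{cases}
\end{equation}

\begin{lemma}\label{local}
Let $h\colon B\to X$ be holomorphic with $h(B)\not\subset D$, and let $p\in B$. Then
$$\ord_ph^*\omega\ \geq\sum_{D_{i,j}\ni h(p)}\big(\ord_ph^*D_{i,j}-1\big).$$
\end{lemma}

\begin{proof}
Take an adapted chart centred at $h(p)$. If $h^*u$ has order $\alpha\geq1$ at $p$, then both $h^*u$ and $h^*du$ have order at least $\alpha-1$, and likewise for $v$. Now apply \eqref{terms}.
\end{proof}

\subsection{Global picture}

We recall the standard construction of the tower. Choose $\varphi_i\in\C(X)$ with $\dv\varphi_i=\sum_ja_{i,j}D_{i,j}-m_iM_i$. Let $X_k$ be the normalization of $X$ in the field $\C(X)(w_1,\ldots,w_k)$, where $w_i^{m_i}=\varphi_i$. It is a normal projective surface, finite over $X$.

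Off $D_i$, the function $\varphi_i$ is locally a unit times an $m_i$-th power. So $X_k\to X$ is unramified outside $D_1+\cdots+D_k$. In particular, the order of $\varphi_k$ along a curve of $X_{k-1}$ over $D_{k,1}$ is prime to $m_k$, and so $X_k\to X_{k-1}$ is cyclic of degree $m_k$. A normal finite cover of a smooth surface, whose branch curve has at most nodes, has only cyclic quotient singularities \cite[III, \S5]{BHPV}. This gives the first sentence of Theorem \ref{main}.

If $\psi$ is a local equation of $M_i$, then $\varphi_i\psi^{m_i}$ is a local equation of $\sum_ja_{i,j}D_{i,j}$. On $X_n$ it is the $m_i$-th power of $w_i\psi$, which is regular by normality. Hence, if $f\colon B\to X_n$ is holomorphic and $h=\pi\circ f$ does not map into $D$, then
\begin{equation}\label{cong}
\sum_ja_{i,j}\ord_ph^*D_{i,j}\equiv0\pmod{m_i}\qquad\text{for all $p\in B$ and all $i$.}
\end{equation}
Apart from the finiteness of $\pi$, this is all that we need to know about $X_n$.

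\begin{lemma}\label{key}
Assume {\rm(i)}. For $h$ as in \eqref{cong} and every $p\in B$, we have
$$\ord_ph^*\omega\geq\ord_ph^*\Delta .$$
\end{lemma}

\begin{proof}
Fix $i$. Let $\mu=\ord_ph^*D_i$, and let $k\leq2$ be the number of components of $D_i$ through $h(p)$. By Lemma \ref{local}, it is enough to show that $\mu-k\geq\mu/m_i$ and then sum over $i$. If $k=0$, both sides vanish.

If $k=1$, then $m_i$ divides $\mu$, by \eqref{cong} and $\gcd(a_{i,j},m_i)=1$. So $\mu\geq2$, and $\mu-1\geq\mu/2\geq\mu/m_i$.

If $k=2$, then by \eqref{cong} and (i) the two multiplicities are not both $1$, so $\mu\geq3$. Also $m_i\geq3$, since $m_i=2$ would force $a_{i,j}+a_{i,j'}=2$, against (i). Thus $\mu-2\geq\mu/3\geq\mu/m_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C\subset X_n$ be an irreducible curve, $B$ its normalization, $g$ the genus of $B$, and $h\colon B\to X$ the induced map. Since $\pi$ is finite, $h(B)$ is a curve. Suppose that it is not $\omega$-integral. Then it is not contained in $D$. Also $h^*\omega\neq0$, because $h$ is a local isomorphism onto $h(B)$ at a general point. Summing Lemma \ref{key} over $B$ gives
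$$\deg h^*\L+r(2g-2)=\deg\dv(h^*\omega)\geq\deg h^*\Delta .$$
By (ii) we get $r(2g-2)\geq\deg h^*(\Delta-\L)>0$, and so $g\geq2$.
\end{proof}

\begin{remark}\label{weights}
The proof of Lemma \ref{key} allows the coefficient $1/m_i$ of $\Delta$ to be replaced by any positive rational number not exceeding $\max\{1/m_i,1/3\}$. Theorem \ref{main} holds for every such $\Delta$. So does Theorem \ref{entire}, whose proof uses only Lemma \ref{key} and the fact that the coefficients lie in $(0,1/2]$.
\end{remark}

\begin{example}
Let $n=1$ and $m=m_1$, and let $D\subset\P^2$ consist of $d$ tangent lines to the conic $y^2=4xz$, with coefficients satisfying \eqref{rel} and (i). As in \cite{V00,GFU}, take $\L=\O(4)$ and
$$\omega=(z\,dx-x\,dz)^2-(x\,dy-y\,dx)(y\,dz-z\,dy).$$
Under $(s,t)\mapsto[st:-s-t:1]$ this form pulls back to $-(s-t)^2ds\,dt$, and it vanishes on the line $z=0$. So its integral curves are the conic and its tangent lines.

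Suppose that $d>12$. Then $m\geq3$, and Remark \ref{weights} applies with $\Delta=D/3$. The conic, and each tangent line outside $D$, meets $D$ at $d$ points with multiplicity at most $2$. By \eqref{cong}, a curve of $X_1$ above it is ramified at every point over these $d$ points, and so has genus at least $2$. Hence the only curves of genus at most one in $X_1$ are the $d$ curves over $D$. The corresponding hypothesis in \cite[Theorem 1.3]{GFU} is $d>4m$.
\end{example}

\section{Hyperbolicity}\label{s4}

For a smooth real function $\psi$, let $\Lev\psi$ be its Levi form $\xi\mapsto\sum\partial_j\bar\partial_k\psi\,\xi_j\bar\xi_k$. The letter $C$ now stands for positive constants.

\begin{proof}[Proof of Theorem \ref{entire}]
Put $h=\pi\circ f$. If $h(\C)\subset D$, then $h$ maps into one smooth $\omega$-integral curve, and $h^*\omega=0$. So assume that $h^{-1}(D)$ is discrete.

Ampleness is an open condition. So we can strictly lower the coefficient in $\Delta$ of each component $\Gamma$ of $D$, to a rational number $c_\Gamma\in(0,1/2)$, in such a way that $\sum c_\Gamma\Gamma-\L$ is still ample. Choose smooth Hermitian metrics on the $\O(\Gamma)$ and on $\L$ which give this class positive curvature. Let $\sigma_\Gamma$ be the norm of the canonical section of $\O(\Gamma)$. If $e$ is a local holomorphic frame of $\L$, positivity means that
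$$\theta=\Lev\Big(\log\|e\|-\sum c_\Gamma\log\sigma_\Gamma\Big)$$
extends from $X\setminus D$ to a Hermitian metric on $X$.

Cover $X$ by finitely many adapted charts, each relatively compact in a larger one with the same coordinates. In each of them put, off $D$,
$$N=|du|^2+|dv|^2+\sum_t\frac{|dt|^2}{|t|},$$
where $t$ runs over those of $u,v$ which define a component of $D$. Since $c_\Gamma<1/2$, we have $|t|^{1-c_\Gamma}\leq C$ and $|dt|/|t|^{c_\Gamma}\leq CN^{1/2}$. So \eqref{terms} gives, as functions of a tangent vector,
\begin{equation}\label{upper}
\|\omega\|\prod\sigma_\Gamma^{-c_\Gamma}\leq CN^{r/2}.
\end{equation}
If $\Gamma=\{t=0\}$, write $\sigma_\Gamma=\rho|t|$ with $\rho$ smooth and positive. From $|a+b|^2\geq|a|^2/2-|b|^2$ we get
$$\Lev\sigma_\Gamma=\sigma_\Gamma\Big(\Big|\frac{dt}{2t}+\partial\log\rho\Big|^2+\Lev\log\rho\Big)\geq\frac{\rho\,|dt|^2}{8|t|}-C\theta .$$
If $\Gamma$ misses the chart, then $\Lev\sigma_\Gamma\geq-C\theta$. Hence, for a fixed small $\epsilon>0$, in every chart
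\begin{equation}\label{lower}
\theta+\epsilon\sum\Lev\sigma_\Gamma\geq N/C .
\end{equation}

For $z\notin h^{-1}(D)$ define
$$\Phi(z)=\|\omega(h'(z))\|\,\prod_\Gamma\big(\sigma_\Gamma^{-c_\Gamma}\exp(\epsilon\sigma_\Gamma)\big)(h(z)).$$
By Lemma \ref{key}, and because the coefficients were strictly lowered, $\Phi$ extends continuously by zero across $h^{-1}(D)$. Where $\Phi$ is positive it is smooth, and there \eqref{upper} and \eqref{lower} give
$$\partial_z\partial_{\bar z}\log\Phi=\Big(\theta+\epsilon\sum\Lev\sigma_\Gamma\Big)(h')\geq\kappa\,\Phi^{2/r}$$
for a constant $\kappa>0$.

Suppose that $\Phi(z_1)>0$, and let $R>|z_1|$. On the disc $|z|\leq R$, the function $\Phi^{2/r}(R^2-|z|^2)^2$ has a positive maximum at an interior point $z_0$. Applying $\frac r2\partial_z\partial_{\bar z}$ to its logarithm at $z_0$, we find
$$0\geq\kappa\,\Phi(z_0)^{2/r}-\frac{rR^2}{(R^2-|z_0|^2)^2}.$$
So the maximum is at most $rR^2/\kappa$, and $\Phi(z_1)^{2/r}(R^2-|z_1|^2)^2\leq rR^2/\kappa$. This is false for large $R$. Therefore $\Phi=0$, that is, $h^*\omega=0$.

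Since $\pi$ is finite, $h$ is nonconstant. If $\omega=0$ has only algebraic solutions, then by the identity theorem $h(\C)$ lies in an $\omega$-integral curve. Then $f$ lifts to the normalization of a curve above it, which has genus at most one by the theorem of Picard.
\end{proof}

\begin{corollary}[{\cite[Theorem 1.1]{GFU}}]
The surfaces of Section \ref{s2} are hyperbolic.
\end{corollary}

\begin{proof}
Take $\omega=dx\,dy$ and $\L=\O(2,2)$. The solutions of $\omega=0$ are the fibres. All $a_{i,j}$ equal $1$, and $\Delta-\L$ has bidegree $(n-2,n-2)$. Apply Theorem \ref{entire} and Proposition \ref{cuboid}.
\end{proof}

We turn to complete intersections, for which we use two classical results.
\begin{itemize}
\item[(N)] (Nevanlinna; see \cite[Chapter 2]{H64}.) Let $\phi\colon\C\to\P^1$ be nonconstant and holomorphic, and let $p_1,\ldots,p_q$ be distinct points. If $\phi$ takes the value $p_k$ only with multiplicity at least $e_k$, then $\sum_k(1-1/e_k)\leq2$.
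\item[(B)] (Brody \cite{Br78}.) If a closed subset of a projective space contains an entire curve, then it contains one with $\|f'\|\leq\|f'(0)\|=1$ in the Fubini--Study metric.
\end{itemize}

Let $m_1,\ldots,m_n$ be as in Theorem \ref{ci}. There is a partition $\{1,\ldots,n\}=I\sqcup J$ with
\begin{equation}\label{split}
\sum_{i\in I}(m_i-1)\geq3,\qquad\sum_{i\in J}(m_i-1)\geq4 .
\end{equation}
Indeed, if some $m_i\geq5$, take $J=\{i\}$. If some of the numbers $m_i-1$ add up to exactly $3$, take their indices as $I$. Otherwise all $m_i$ equal $3$, and we take $I=\{1,2\}$.

Choose disjoint sets $S_1,\ldots,S_n$ of positive integers with $|S_i|=m_i$, and put
$$F_i=\prod_{k\in S_i}(x-kz)\quad(i\in I),\qquad F_i=\prod_{k\in S_i}(y+2^kx+4^kz)\quad(i\in J).$$
Let $G_i(x,y,z)$ be forms of degree $m_i$ which define smooth plane curves whose sum has simple normal crossings. By Bertini's theorem we may take $G_i=x^{m_i}+\lambda_iy^{m_i}+\nu_iz^{m_i}$, with the $\lambda_i,\nu_i$ algebraically independent over $\Q$. The following statement proves Theorem \ref{ci}.

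\begin{proposition}
For all sufficiently small $t\neq0$, the surface
$$Y_t=\{\,w_i^{m_i}=F_i+tG_i,\ \ 1\leq i\leq n\,\}\subset\P^{n+2}$$
is a smooth hyperbolic complete intersection.
\end{proposition}

\begin{proof}
The projection $[x:y:z]\colon Y_t\to\P^2$ is a finite morphism, so $Y_t$ is a complete intersection surface. The condition imposed on the $G_i$ is Zariski open and invariant under scaling, so it holds for the $F_i+tG_i$ for all but finitely many $t$. For these $t$, at each point of $Y_t$ the forms $F_i+tG_i$ which vanish there have independent differentials. So $Y_t$ is smooth by the Jacobian criterion.

If $Y_t$ contained entire curves for a sequence of values $t\to0$, then (B) and Ascoli's theorem would give an entire curve $f$ in $Y_0$. Write $f=[x:y:z:w_1:\cdots:w_n]$ with entire functions having no common zero. The projection $h=[x:y:z]$ is nonconstant.

Suppose that $\phi=x/z$ is a nonconstant meromorphic function. For $i\in I$ we have $\prod_{k\in S_i}(\phi-k)=(w_i/z)^{m_i}$. So $\phi$ takes each of the $m_i$ values $k\in S_i$ only with multiplicities divisible by $m_i$. The sum in (N) is then $\sum_{i\in I}(m_i-1)\geq3$, which is impossible. Hence $h$ maps into a line $\Lambda$ through $[0:1:0]$.

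The lines $\ell_k=\{y+2^kx+4^kz=0\}$ do not pass through $[0:1:0]$. Two of them meet where $x/z=-(2^k+2^{k'})$, and these numbers are different for different pairs $\{k,k'\}$. So at most one pair meets on $\Lambda$. Discard that pair, if it exists. The remaining $\ell_k$, with $k\in S_i$ and $i\in J$, cut $\Lambda$ in distinct points, each a simple zero of the corresponding $F_i|_\Lambda$. Since $F_i(x,y,z)=w_i^{m_i}$, the map $h\colon\C\to\Lambda$ takes such a value only with multiplicities divisible by $m_i$. The sum in (N) is now $\sum_{i\in J}(m_i-1)\geq4$, less at most two terms which are each smaller than $1$. It exceeds $2$, a contradiction.
\end{proof}

For $n\geq4$, seven multidegrees are left outside Theorem \ref{ci}: $(2,2,2,2)$, $(2,2,2,3)$, $(2,2,2,4)$, $(2,2,3,3)$, $(2,2,2,2,2)$, $(2,2,2,2,3)$ and $(2,2,2,2,2,2)$. They admit no partition as in \eqref{split}, and we make no claim about them.

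\end{document}
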